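\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\scp}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
  \def\@oddfoot{\footnotesize\itshape\hfill December 2026}\let\@evenfoot\@oddfoot}
\makeatother

\begin{document}
\begin{frontmatter}

\title{A short proof of the Smoothing effect and Derivative formula for Ornstein--Uhlenbeck processes with subordinated cylindrical Brownian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

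\begin{abstract}
We consider the Ornstein--Uhlenbeck process in a separable Hilbert space driven by a cylindrical Wiener process time--changed by an $\alpha$--stable subordinator, $\alpha\in(0,1)$. Bondi proved that its transition semigroup maps bounded Borel functions into $C^1_b$, with a gradient estimate and, for continuous functions, an explicit derivative formula. We give a short, self--contained proof of this theorem, based on Taylor's formula for the one--dimensional Gaussian density. Neither the state space nor the test function is approximated. Under the same hypotheses, the argument also extends the formula to all bounded Borel functions and shows that the gradient is Lipschitz continuous.
\end{abstract}

\end{frontmatter}

\section{Introduction}
The purpose of this note is to give an elementary proof of the main theorem of Bondi \cite{B}. That theorem concerns the mild solutions $Z^x$ of
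\[
dZ^x_t=AZ^x_t\,dt+\sqrt{Q}\,dW_{L_t},\qquad Z^x_0=x\in H,
\]
where $H$ is a real separable Hilbert space and the operators $A$, $Q$ are diagonal in an orthonormal basis $(e_n)_n$. The noise is the formal series $W_{L_t}=\sum_n\beta^n_{L_t}e_n$, in which independent Brownian motions $\beta^n$ all run on the same random clock $L$, an $\alpha$--stable subordinator. Setting
\[
R_t\phi(x)\coloneqq\E\left[\phi(Z^x_t)\right],
\]
the theorem \cite[Theorem 7]{B} states, under Hypotheses \eqref{H1} and \eqref{H2} below, that $R_t\phi\in C^1_b(H)$ for bounded Borel $\phi$ and $t>0$. It also bounds $\nabla R_t\phi$ in terms of $\norm{\phi}_\infty$ and, when $\phi$ is continuous, represents it as a weighted expectation of $\phi(Z_t^x)$.

For Gaussian noise such results are classical consequences of the Cameron--Martin formula: see \cite{Bog,DZ}, and \cite{vN} for a recent account. For noise with independent stable coordinates they are due to Priola and Zabczyk \cite{PZ}. Linear equations with subordinated cylindrical noise, whose coordinates are dependent, were studied by Brze\'zniak and Zabczyk \cite{BZ}. Zhang \cite[Section 4]{Z} obtained a Lipschitz bound for the semigroup of semilinear equations with this noise when $Q$ is bounded below, through a Bismut--Elworthy--Li formula and Galerkin approximations.

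The proof in \cite{B}, the only one known to us, builds on Zhang's method and has four stages. First, a formula is obtained in $\R^N$ for a deterministic clock, by smoothing and inverting the clock. Second, it is transferred to the random clock by a substitution lemma for stochastic integrals on a product of path spaces, together with a bound on the stable density. Third, one lets $N\to\infty$, which requires $\phi$ to be continuous. Finally, Borel functions are reached through an extension lemma and the semigroup law.

We replace these stages by a single estimate. At a fixed time, $Z^x_t$ is a function of $L$ and of an independent standard Gaussian sequence $\xi$. Moving $x$ to $x+h$ amounts to translating $\xi$ by a vector $b$ which depends only on $L$ and $h$. A translation involves just one direction, so Taylor's formula on the real line expands its effect to first order, with an error at most $\norm{\phi}_\infty|b|^2$. Hypothesis \eqref{H2} says precisely that $\E[|b|^2]$ is bounded by a multiple of $\norm{h}_H^2$. Averaging over $L$ therefore gives
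\[
R_t\phi(x+h)=R_t\phi(x)+\E\Big[\phi(Z_t^x)\sum_n b_n\xi_n\Big]+O\big(\norm{h}_H^2\big)\qquad\text{uniformly in }x,
\]
for every bounded Borel $\phi$, and all the assertions are read off from this expansion.

The individual ingredients are not new. Conditioning on the subordinator is the starting point of \cite{K,Z,B}, and the weight in the derivative formula was found in \cite{B}. Our Lemma \ref{gauss} is a quantitative form of the classical differentiability of a Gaussian measure along its Cameron--Martin directions (compare \cite[Section 2.3]{vN}), proved by the usual Gaussian regression. Differentiability of Gaussian mixtures is also used by Lunardi and R\"ockner \cite{LR} for powers of the Gross Laplacian. Our contribution is to average the Taylor remainder instead of differentiating under the expectation, which makes the four stages above unnecessary.

The note is organized as follows. In Section \ref{sec1} we fix the setting and represent the stochastic convolution in terms of $L$ and $\xi$. In Section \ref{sec2} we prove the Gaussian estimate and then the main result, Theorem \ref{main}. Each section ends with an illustration on the torus. No result of \cite{B} is used in the proofs.

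\section{Subordinated Noise and Stochastic Convolution}\label{sec1}
Let $H$ be a real separable Hilbert space with orthonormal basis $(e_n)_n$, and write $x_n\coloneqq\scp{x,e_n}$ for $x\in H$. The selfadjoint operator $A$ and the bounded operator $Q$ are given by
\[
Ae_n=-\lambda_ne_n,\qquad Qe_n=\sigma_n^2e_n,\qquad\text{with }\lambda_n>0,\ \sigma_n>0.
\]
On a complete probability space we take independent standard Brownian motions $(\beta^n)_n$ and, independently of them, a subordinator $L$ such that
\begin{equation}\label{laplace}
\E\left[e^{-uL_s}\right]=e^{-c'su^\alpha},\qquad u,s\ge0,
\end{equation}
where $\alpha\in(0,1)$ and $c'>0$ are fixed. Letting $u\to\infty$ shows that $L_s>0$ a.s.\ for $s>0$. Each $\beta^n_L$ is a L\'evy process \cite[Theorem 30.1]{S}. We need only one fact about stochastic integration: the integral of a continuous deterministic function against a L\'evy process is the limit in probability of its left--point Riemann sums \cite[Theorem II.21]{P}.

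\subsection{Gaussian Representation}
Fix $t>0$ and, omitting it from the notation, set
\[
I_n\coloneqq\int_0^te^{-\lambda_n(t-s)}\,d\beta^n_{L_s},\qquad
V_n\coloneqq\int_0^te^{-2\lambda_n(t-s)}\,dL_s,\qquad
\kappa_n\coloneqq\int_0^te^{-2\alpha\lambda_n(t-s)}\,ds=\frac{1-e^{-2\alpha\lambda_nt}}{2\alpha\lambda_n}.
\]
Note that $V_n\ge e^{-2\lambda_nt}L_t>0$ a.s.

\begin{lemma}\label{rep}
The random variables $\xi_n\coloneqq I_n/\sqrt{V_n}$ are independent and standard normal, and the sequence $\xi=(\xi_n)_n$ is independent of $L$. Moreover, with $c_\alpha^2\coloneqq\Gamma(1+1/\alpha)\,(c')^{-1/\alpha}$,
\begin{equation}\label{moment}
\E\left[e^{-uV_n}\right]=e^{-c'\kappa_nu^\alpha}\quad(u\ge0),\qquad\qquad
\E\left[V_n^{-1}\right]=c_\alpha^2\,\kappa_n^{-1/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For $m\in\N$ put $s_j=jt/m$. The Riemann sums
\[
I^m_n\coloneqq\sum_{j=0}^{m-1}e^{-\lambda_n(t-s_j)}\big(\beta^n_{L_{s_{j+1}}}-\beta^n_{L_{s_j}}\big),\qquad
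V^m_n\coloneqq\sum_{j=0}^{m-1}e^{-2\lambda_n(t-s_j)}\big(L_{s_{j+1}}-L_{s_j}\big)
\]
converge in probability to $I_n$ and $V_n$ as $m\to\infty$. Given $L$, each $I_n^m$ is a linear combination of increments of $\beta^n$ over nonoverlapping intervals. Hence, given $L$, the variables $I^m_1,I^m_2,\dots$ are independent centered Gaussians with variances $V^m_1,V^m_2,\dots$, which are a.s.\ positive. Thus $\xi^m_n\coloneqq I^m_n/\sqrt{V^m_n}$ satisfy
\[
\E\left[1_E\,e^{i\sum_{n=1}^N a_n\xi^m_n}\right]=\mathbb{P}(E)\,e^{-\frac12\sum_{n=1}^Na_n^2},\qquad E\in\sigma(L),\ N\in\N,\ a\in\R^N.
\]
Letting $m\to\infty$ gives the same identity for $\xi$, which is the first assertion.

By \eqref{laplace} and the independence of the increments of $L$,
\[
\E\left[e^{-uV^m_n}\right]=\exp\Big\{-c'u^\alpha\,\frac tm\sum_{j=0}^{m-1}e^{-2\alpha\lambda_n(t-s_j)}\Big\}.
\]
Letting $m\to\infty$ gives the first identity in \eqref{moment}. The second follows by integrating the first over $u\in(0,\infty)$, since $\int_0^\infty e^{-uv}\,du=v^{-1}$ and $\int_0^\infty e^{-au^\alpha}\,du=\Gamma(1+1/\alpha)\,a^{-1/\alpha}$.
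\end{proof}

\subsection{Stochastic Convolution}
As in \cite{B}, the stochastic convolution at time $t$ is the series $\sum_n\sigma_nI_ne_n$, and we assume
\begin{equation}\label{H1}\tag{i}
\sum_{n=1}^\infty\frac{\sigma_n^{2r}}{\lambda_n^{r/\alpha}}<\infty\quad\text{for some }r\in(0,\alpha).
\end{equation}
The only role of this hypothesis is to make the series converge in $H$. We check this for completeness. Since $\alpha/r>1$, Hypothesis \eqref{H1} implies $\sum_n\sigma_n^{2\alpha}/\lambda_n<\infty$, which is the condition used in \cite{PZ} for independent coordinates. By Lemma \ref{rep} and $\E[|\xi_n|^{2\alpha}]\le1$,
\[
\E\left[1-e^{-\sigma_n^2I_n^2}\right]=\E\left[1-e^{-c'\kappa_n\sigma_n^{2\alpha}|\xi_n|^{2\alpha}}\right]\le c'\kappa_n\sigma_n^{2\alpha}\le\frac{c'}{2\alpha}\,\frac{\sigma_n^{2\alpha}}{\lambda_n}.
\]
Hence $\sum_n(1-e^{-\sigma_n^2I_n^2})<\infty$ a.s., that is, $\sum_n\sigma_n^2I_n^2<\infty$ a.s. The Ornstein--Uhlenbeck process is therefore well defined in $H$, and
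\begin{equation}\label{OU}
Z^x_t\coloneqq e^{tA}x+\sum_{n=1}^\infty\sigma_nI_ne_n=\sum_{n=1}^\infty\left(e^{-\lambda_nt}x_n+\sigma_n\sqrt{V_n}\,\xi_n\right)e_n,\qquad x\in H.
\end{equation}

\begin{example}\label{ex1}
Following \cite{B}, let $H$ be the space of square integrable functions with zero mean on $\mathbb{T}^d=\R^d/\mathbb{Z}^d$, and take $A=\Delta$ and $Q=(-\Delta)^{-\eta}$ with $\eta\ge0$. In the trigonometric basis, indexed by $k\in\mathbb{Z}^d\setminus\{0\}$, we have $\lambda_k=4\pi^2|k|^2$ and $\sigma_k=\lambda_k^{-\eta/2}$. The series in \eqref{H1} converges when $2r(\eta+1/\alpha)>d$ and only then, so \eqref{H1} holds if and only if $d<2+2\alpha\eta$.
\end{example}

\section{Regularizing effect of the Transition Semigroup}\label{sec2}
We write $\mathcal{B}_b(H)$ for the bounded Borel functions on $H$, and $C^1_b(H)$ for the bounded, Fr\'echet differentiable functions with bounded and continuous gradient. Recall that $R_t\phi(x)=\E[\phi(Z^x_t)]$ for $\phi\in\mathcal{B}_b(H)$.

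\subsection{Gaussian case}
Let $\xi=(\xi_n)_n$ be a sequence of independent standard normal variables, and endow $\R^\N$ with the product $\sigma$--algebra. For $b\in\ell^2$ we denote by $|b|$ its norm and set $b\cdot\xi\coloneqq\sum_nb_n\xi_n$. This series converges a.s.\ and in $L^2$, because its terms are independent and centered with summable variances.

\begin{lemma}\label{gauss}
For every bounded measurable $F\colon\R^\N\to\R$ and every $b\in\ell^2$,
\[
\Big|\,\E\left[F(\xi+b)\right]-\E\left[F(\xi)\right]-\E\left[F(\xi)\,(b\cdot\xi)\right]\Big|\le\norm{F}_\infty|b|^2.
\]
\end{lemma}

\begin{proof}
We may assume $b\ne0$. Put $u\coloneqq b/|b|$, $X\coloneqq u\cdot\xi$ and $\zeta\coloneqq\xi-Xu$. The variables $X,\zeta_1,\zeta_2,\dots$ are centered and jointly Gaussian, with $\E[X^2]=1$ and $\E[X\zeta_n]=u_n-u_n=0$. So $X$ is standard normal and independent of $\zeta$. Let $g$ be the standard normal density and $f(y)\coloneqq\E[F(\zeta+yu)]$, $y\in\R$. Since $\xi+su=\zeta+(X+s)u$, we have
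\[
\Psi(s)\coloneqq\E\left[F(\xi+su)\right]=\int_\R f(y)\,g(y-s)\,dy,\qquad s\in\R.
\]
As $|f|\le\norm{F}_\infty$, the function $\Psi$ is smooth and its derivatives fall on $g$. From $g'(y)=-yg(y)$ and $g''(y)=(y^2-1)g(y)$ we get
\[
\Psi'(0)=\int_\R f(y)\,y\,g(y)\,dy=\E\left[F(\xi)X\right],\qquad
|\Psi''(s)|\le\norm{F}_\infty\int_\R(y^2+1)\,g(y)\,dy=2\norm{F}_\infty.
\]
Taylor's formula now yields $\big|\Psi(|b|)-\Psi(0)-|b|\,\Psi'(0)\big|\le\norm{F}_\infty|b|^2$, which is the claim.
\end{proof}

\subsection{Subordinated case}
The second hypothesis of \cite{B} is that for every $t>0$ there is a finite constant $C_t$ with
\begin{equation}\label{H2}\tag{ii}
\sup_n\ \frac{e^{-\lambda_nt}}{\sigma_n}\left(\frac{2\alpha\lambda_n}{1-e^{-2\alpha\lambda_nt}}\right)^{\frac1{2\alpha}}\le C_t.
\end{equation}
In the notation of Section \ref{sec1}, it reads $e^{-2\lambda_nt}\sigma_n^{-2}\kappa_n^{-1/\alpha}\le C_t^2$ for all $n$.

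The next result contains \cite[Theorem 7]{B}. There, formula \eqref{formula} is obtained for continuous $\phi$ only, and \eqref{lip} does not appear. The constant $c_\alpha>0$ is the one in Lemma \ref{rep}; it depends only on the law of $L_1$.

\begin{theorem}\label{main}
Assume Hypotheses \eqref{H1} and \eqref{H2}, and let $t>0$ and $\phi\in\mathcal{B}_b(H)$. Then $R_t\phi\in C^1_b(H)$ and
\begin{equation}\label{grad}
\sup_{x\in H}\norm{\nabla R_t\phi(x)}_H\le c_\alpha\,C_t\norm{\phi}_\infty.
\end{equation}
For all $x,h\in H$,
\begin{equation}\label{formula}
\scp{\nabla R_t\phi(x),h}=\E\left[\phi(Z^x_t)\sum_{n=1}^\infty\frac1{\sigma_n}\,\frac{e^{-\lambda_nt}\scp{h,e_n}}{\int_0^te^{-2\lambda_n(t-s)}\,dL_s}\int_0^te^{-\lambda_n(t-s)}\,d\beta^n_{L_s}\right],
\end{equation}
where the series converges in $L^2$ and a.s., and
\begin{equation}\label{lip}
\norm{\nabla R_t\phi(x+h)-\nabla R_t\phi(x)}_H\le6\,c_\alpha^2\,C_t^2\norm{\phi}_\infty\norm{h}_H.
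\end{equation}
\end{theorem}

\begin{proof}
Write $K\coloneqq c_\alpha C_t$ and $V\coloneqq(V_n)_n$. By Lemma \ref{rep}, $V$ and $\xi$ are independent. For $h\in H$ define
\[
b_n\coloneqq\frac{e^{-\lambda_nt}h_n}{\sigma_n\sqrt{V_n}},\qquad n\in\N.
\]
By \eqref{moment} and \eqref{H2},
\begin{equation}\label{b}
\E\left[|b|^2\right]=c_\alpha^2\sum_{n=1}^\infty e^{-2\lambda_nt}\sigma_n^{-2}\kappa_n^{-1/\alpha}\,h_n^2\le K^2\norm{h}_H^2.
\end{equation}
The series in \eqref{formula} is $b\cdot\xi=\sum_nb_n\xi_n$. It converges a.s., as one sees by fixing $V$, because $b\in\ell^2$ a.s. Its terms are orthogonal in $L^2$, so it also converges in $L^2$, with $\E[(b\cdot\xi)^2]=\E[|b|^2]$. By \eqref{b} and the Cauchy--Schwarz inequality, the right--hand side of \eqref{formula} is then a linear functional of $h$ of norm at most $K\norm{\phi}_\infty$. We write it as $\scp{G(x),h}$, where $\norm{G(x)}_H\le K\norm{\phi}_\infty$.

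Identify $H$ with $\ell^2\subset\R^\N$ and extend $\phi$ by zero outside $\ell^2$. The extension is measurable, since the balls of $\ell^2$ belong to the product $\sigma$--algebra. Set
\[
F(z)\coloneqq\phi\Big(\big(e^{-\lambda_nt}x_n+\sigma_n\sqrt{V_n}\,z_n\big)_n\Big),\qquad z\in\R^\N.
\]
By \eqref{OU} and the choice of $b$, we have $F(\xi)=\phi(Z^x_t)$ and $F(\xi+b)=\phi(Z^{x+h}_t)$ a.s. Both $F$ and $b$ are random only through $V$. We may therefore apply Lemma \ref{gauss} with $V$ fixed and then integrate over $V$, by Fubini's theorem. Together with \eqref{b}, this shows that
\[
\rho(x,h)\coloneqq R_t\phi(x+h)-R_t\phi(x)-\scp{G(x),h}
\]
satisfies
\begin{equation}\label{key}
|\rho(x,h)|\le\norm{\phi}_\infty\E\left[|b|^2\right]\le K^2\norm{\phi}_\infty\norm{h}_H^2,\qquad x,h\in H.
\end{equation}
Hence the bounded function $R_t\phi$ is Fr\'echet differentiable with gradient $G$, which proves \eqref{grad} and \eqref{formula}.

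Finally, by the definition of $\rho$,
\[
\scp{G(x+h)-G(x),k}=\rho(x,h+k)-\rho(x,h)-\rho(x+h,k),\qquad k\in H.
\]
When $\norm{k}_H=\norm{h}_H$, \eqref{key} bounds the right--hand side by $(4+1+1)K^2\norm{\phi}_\infty\norm{h}_H^2$. Taking the supremum over such $k$ gives \eqref{lip}. In particular $G$ is continuous, so $R_t\phi\in C^1_b(H)$.
\end{proof}

\begin{rem}
The proof uses \eqref{H2} only at the given time $t$, and does not use the Markov property. It applies without change when $H$ has finite dimension.
\end{rem}

\begin{rem}
Hypothesis \eqref{H2} is necessary for an estimate of the form \eqref{grad}. Take $\phi(y)=\sin(uy_n)$ with $u=\sqrt2\,\sigma_n^{-1}\kappa_n^{-1/(2\alpha)}$. Then \eqref{OU} and Lemma \ref{rep} give
\[
R_t\phi(x)=\sin\big(ue^{-\lambda_nt}x_n\big)\,\E\left[e^{-u^2\sigma_n^2V_n/2}\right]=e^{-c'}\sin\big(ue^{-\lambda_nt}x_n\big),
\]
so $\norm{\nabla R_t\phi(0)}_H$ equals $\sqrt2\,e^{-c'}$ times the $n$--th term in \eqref{H2}.
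\end{rem}

The estimate with an integrable singularity at $t=0$, which is the one relevant to the mild Kolmogorov equation \cite[Corollary 8]{B}, is a special case of \eqref{grad}.

\begin{corollary}\label{cor}
Assume \eqref{H1}, and suppose that \eqref{H2} holds with $C_t=C_0t^{-\gamma}$ for some $C_0>0$ and $\gamma\in(0,1)$. Then, for all $\phi\in\mathcal{B}_b(H)$ and $t>0$, we have $R_t\phi\in C^1_b(H)$ and
\[
\sup_{x\in H}\norm{\nabla R_t\phi(x)}_H\le\frac{c_\alpha C_0}{t^\gamma}\norm{\phi}_\infty.
\]
\end{corollary}

\begin{example}
In the setting of Example \ref{ex1}, let $d<2+2\alpha\eta$ and put $\gamma\coloneqq\frac\eta2+\frac1{2\alpha}$. The $k$--th term in \eqref{H2} equals $t^{-\gamma}\psi(\lambda_kt)$, where
\[
\psi(y)\coloneqq y^{\eta/2}e^{-y}\left(\frac{2\alpha y}{1-e^{-2\alpha y}}\right)^{\frac1{2\alpha}}
\]
is bounded on $(0,\infty)$. Thus Theorem \ref{main} applies for every $\alpha\in(0,1)$, with $C_t=t^{-\gamma}\sup\psi$. Corollary \ref{cor} applies when $\eta<2-\frac1\alpha$, in agreement with \cite[Example 2]{B}.
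\end{example}

\begin{thebibliography}{99}

\bibitem{Bog}
{\sc Bogachev, V. I.} (1998). \emph{Gaussian measures}. American Mathematical Society.

\bibitem{B}
{\sc Bondi, A.} (2021). Smoothing effect and derivative formulas for Ornstein--Uhlenbeck processes driven by subordinated cylindrical Brownian noises. \emph{arXiv:2101.06493}.

\bibitem{BZ}
{\sc Brze\'zniak, Z., \& Zabczyk, J.} (2010). Regularity of Ornstein--Uhlenbeck processes driven by a L\'evy white noise. \emph{Potential Analysis, 32}(2), 153--188.

\bibitem{DZ}
{\sc Da Prato, G., \& Zabczyk, J.} (2014). \emph{Stochastic equations in infinite dimensions} (2nd ed.). Cambridge University Press.

\bibitem{K}
{\sc Kusuoka, S.} (2010). Malliavin calculus for stochastic differential equations driven by subordinated Brownian motions. \emph{Kyoto Journal of Mathematics, 50}(3), 491--520.

\bibitem{LR}
{\sc Lunardi, A., \& R\"ockner, M.} (2019). Schauder theorems for a class of (pseudo-)differential operators on finite and infinite dimensional state spaces. \emph{arXiv:1907.06237}.

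\bibitem{vN}
{\sc van Neerven, J.} (2026). A Bismut--Elworthy--Li formula for linear stochastic evolution equations in Banach spaces. \emph{arXiv:2608.02417}.

\bibitem{PZ}
{\sc Priola, E., \& Zabczyk, J.} (2011). Structural properties of semilinear SPDEs driven by cylindrical stable processes. \emph{Probability Theory and Related Fields, 149}(1--2), 97--137.

\bibitem{P}
{\sc Protter, P. E.} (2005). \emph{Stochastic integration and differential equations} (2nd ed.). Springer.

\bibitem{S}
{\sc Sato, K.} (1999). \emph{L\'evy processes and infinitely divisible distributions}. Cambridge University Press.

\bibitem{Z}
{\sc Zhang, X.} (2013). Derivative formulas and gradient estimates for SDEs driven by $\alpha$-stable processes. \emph{Stochastic Processes and their Applications, 123}(4), 1213--1228.

\end{thebibliography}
\end{document}
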